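\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand\Ex{\mathbb E}
\newcommand\prob{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\Cov{\mathbf{Cov}}
\newcommand\bH{\mathbf H}
\newcommand\bG{\mathbf G}
\newcommand\bM{\mathbf M}
\newcommand\bI{\mathbf I}
\newcommand\bQ{\mathbf Q}
\newcommand\bL{\mathbf L}
\newcommand\bE{\mathbf E}
\newcommand\bA{\mathbf A}
\newcommand\bS{\mathbf S}
\newcommand\bY{\mathbf Y}
\newcommand\bTheta{\boldsymbol\Theta}
\newcommand\bPhi{\boldsymbol\Phi}
\newcommand\bPsi{\boldsymbol\Psi}
\newcommand\bPi{\boldsymbol\Pi}
\newcommand\bXi{\boldsymbol\Xi}
\renewcommand\le{\leqslant}
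\renewcommand\ge{\geqslant}

\title{Polynomial-time graphon estimation\\ in unbalanced bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe an $n\times m$ matrix, $n\ge m$, whose conditional mean is a graphon evaluated at unobserved row and column variables. The known rate-optimal estimators of this mean are intractable, and the guarantee for singular value thresholding does not improve when rows are added. We construct a polynomial-time estimator that does benefit from additional rows. For a bipartite graph with edge density $\rho\ge1/m$ and an $\alpha$-H\"older graphon, $\alpha\ge1$, its relative mean squared error is at most
\[
(\rho\sqrt{nm})^{-2\alpha/(2\alpha+1)}+(\rho m)^{-1}
\]
up to a power of $\log m$. We prove a matching lower bound for low-degree polynomial estimators, for every aspect ratio and every such density. In particular, the minimax rate is attained in polynomial time, up to logarithms, as soon as $\rho n\ge(\rho m)^{1+1/\alpha}$, and the exponent $1+1/\alpha$ cannot be reduced for low-degree estimators. No separation, monotonicity or identifiability condition is used. The upper bound follows from an oracle inequality that also covers block models and real-valued edge labels with unknown, unequal variances.
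\end{abstract}

\section{Introduction}

We study how accurately the conditional mean of a large rectangular random matrix can be estimated in polynomial time. The matrix $\bH$ has $n$ rows and $m$ columns, with $n\ge m\ge2$. It follows the latent variable model of \citet{DM23}.

\begin{assumption}\label{ass:1}
There are a graphon $W^*:[0,1]^2\to[0,\rho]$ and unobserved variables $U_1,\dots,U_n$, $V_1,\dots,V_m$ such that
\begin{itemize}\itemsep=0pt
\item[\bf A 1.1] these variables are independent and uniform on $[0,1]$;
\item[\bf A 1.2] given them, the entries $H_{ij}$ are independent with means $\Theta^*_{ij}=W^*(U_i,V_j)$;
\item[\bf A 1.3] given them, each $\xi_{ij}=H_{ij}-\Theta^*_{ij}$ satisfies the $(\sigma^2,b)$-Bernstein condition
$\log\Ex e^{\lambda\xi_{ij}}\le\lambda^2\sigma^2/(2-2b|\lambda|)$ for $|\lambda|<1/b$, where $b\le\sigma\sqrt m$.
\end{itemize}
\end{assumption}

The main example is the \emph{Bernoulli model}, in which $\bH$ is the adjacency matrix of a graph between $n$ customers and $m$ products. There $\sigma^2=\rho$ and $b=1/3$, and we always assume $1/m\le\rho\le1$. Binomial, Poisson and sub-Gaussian labels are covered as well.

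\citet{DM23} bound the risk of least squares over block-constant matrices. That estimator requires a combinatorial search, so they replace it in practice by a version of Lloyd's algorithm, without a guarantee. For square matrices, there is evidence that no efficient method matches least squares \citep{LG24}. But bipartite data are rarely square: customers far outnumber products, and workers far outnumber firms. Our goal is to find the best rate achievable in polynomial time as a function of both $n$ and $m$. It turns out that sufficient imbalance removes the computational obstacle.

\subsection{Measuring the quality of an estimator}

The risk of an estimator of the mean matrix is
\[
\mathcal R(\widehat\bTheta,W^*)=\frac1{nm}\,\Ex\|\widehat\bTheta-\bTheta^*\|_{\sf F}^2 .
\]
For graphons we use $\delta(W,W')=\inf\|W\circ(\tau_1\otimes\tau_2)-W'\|_{\mathbb L_2}$, the infimum being over pairs of measure-preserving bijections of $[0,1]$. We write $W_{\bTheta}$ for the step function whose values on the regular $n\times m$ grid are the entries of $\bTheta$.

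Fix an integer $\ell\ge0$. A partition of $[0,1]$ into intervals is \emph{$k$-regular} if all its intervals have length at least $1/k$. Let
\[
\varepsilon_k(W)=\inf_P\sup_{u,v}|W(u,v)-P(u,v)|,
\]
where $P$ ranges over the functions that are polynomials of degree at most $\ell$ in each variable on each cell of a product of two $k$-regular partitions. Two classes will serve as benchmarks.
\begin{itemize}\itemsep=0pt
\item The block class $\mathbb B_k(\rho)$ consists of the graphons with values in $[0,\rho]$ that are constant on the cells of such a product. On this class $\varepsilon_k=0$.
\item The H\"older class $\mathbb H_{\alpha,\mathcal L}(\rho)$ consists of the graphons $\rho w$, $0\le w\le1$, with the following property. For $\ell_\alpha=\lceil\alpha\rceil-1$, the partial derivatives of $w$ of orders $1,\dots,\ell_\alpha$ are bounded by $\mathcal L$, and those of order $\ell_\alpha$ are $(\alpha-\ell_\alpha)$-H\"older with constant $\mathcal L$. If $\alpha\le\ell+1$, Taylor's formula gives $\varepsilon_k\le C\rho k^{-\alpha}$.
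\end{itemize}

\subsection{Our contributions}

\begin{itemize}\itemsep=2pt
\item We construct a polynomial-time estimator whose risk is, up to a power of $\log m$, at most
\[
\min_{k\le\sqrt m}\Big\{\varepsilon_k(W^*)^2+\frac{\sigma^2k}{\sqrt{nm}}\Big\}+\frac{\sigma^2+\rho^2+b\rho}{m}
\]
(Theorem~\ref{thm:upper}). The corresponding bound for low-rank methods has $\sigma^2k/m$ in place of $\sigma^2k/\sqrt{nm}$.
\item In the Bernoulli model, we show that polynomials of polylogarithmic degree cannot improve on the resulting rates by more than logarithms (Theorem~\ref{thm:lower}). This holds for all $n$, $m$ and $\rho$, on every H\"older class with $\alpha\ge1$ and on every block class with $2\le k\le\sqrt m$.
\item We deduce where the computational gap closes. For $\alpha\ge1$ this happens at $\rho n=(\rho m)^{1+1/\alpha}$, which is $n=m^2$ for dense graphs with a Lipschitz graphon.
\end{itemize}

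These results have the following limits. The computational lower bound concerns polynomial estimators; it is evidence, not a proof, of hardness for all efficient algorithms. For $\alpha<1$, the two bounds match only under condition \eqref{eq:range} below. Block models with very small classes are not treated optimally. Finally, the logarithmic factor and the running time are large, so the estimator is not a practical substitute for Lloyd's algorithm.

\subsection{Prior work}

Minimax rates for graphon estimation and biclustering were obtained by \citet{GLZ15}, \citet{GLMZ16}, \citet{KTV17} and \citet{DM23}, all using combinatorial least squares. Among efficient methods, singular value thresholding \citep{Cha15} has relative error $(\rho m)^{-2\alpha/(2\alpha+1)}$ for $m\times m$ matrices \citep{Xu18}. For $n\times m$ matrices the same analysis gives the same rate, whatever $n$. Faster efficient rates are known under additional structure, such as a latent order that can be recovered by seriation \citep{JLS26}. \citet{LG24} proved low-degree lower bounds for block models, for square H\"older graphons and for biclustering. Their H\"older bound does not match the spectral rate, and their biclustering bound matches it only when $n\asymp m$.

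The quantity $\rho\sqrt{nm}$ is known to govern community detection in unbalanced bipartite graphs \citep{FPV15,FP16,NST22,Cai21}. These works recover separated communities. For Gaussian mixtures of $k$ groups in dimension $m$, \citet{EGV25} prove low-degree hardness of clustering below the squared separation $k\sqrt{m/n}$ when $k\le\sqrt n$, and they also treat Gaussian biclustering. This threshold is the counterpart of our term $k/\sqrt{nm}$. Their spectral and distance-based procedures need, in addition, a squared separation $\sqrt{k\wedge m}$, so they match the threshold only for $n\le mk$. Beyond that range, \citet{CV26a,CV26b} obtain thresholds for specific random configurations of centers.

Our estimator builds on an idea of \citet{LL22}, developed by \citet{DK24}: a tensor power of high order can be handled by projecting on a low-dimensional subspace after each new factor. \citet{LL22} cluster separated mixtures in this way, and \citet{DD26} estimate the density of arbitrary spherical Gaussian mixtures. These results need a sample size that is a large polynomial in $k$, and a common known noise distribution. We have a continuum of centers, noise that depends on the center, and only $k^4$ rows at the Lipschitz threshold. The new ingredients are an operator-norm analysis of these projections that holds for every configuration of centers, and a refinement scheme that turns it into an error bound for every row. Other borrowed tools are credited where they are used.

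\subsection{Notation}

We write $[n]=\{1,\dots,n\}$. The norm $\|\cdot\|$ is Euclidean for vectors and tensors, and is the operator norm for matrices. The Loewner order is denoted by $\preceq$. We put
\[
t=2\lceil\log_2m\rceil ,
\]
so that $t$ is even and $2^t\ge m^2$. The positive constants $c,C$ may change from line to line. They depend only on $\ell$, and on $(\alpha,\mathcal L)$ for H\"older classes. ``With high probability'' (w.h.p.) means with probability at least $1-m^{-A_0}$. Here $A_0$ can be any fixed number, provided $C$ may depend on it and $m$ is large enough. Polynomially many such statements can therefore be combined.

\section{Estimators of the mean matrix and the graphon}\label{sec:est}

The rows of $\bTheta^*$ lie on the curve $\theta(u)=(W^*(u,V_j))_{j\in[m]}$. We use half of the rows to build a finite dictionary that approximates this curve, and then assign each remaining row to its closest dictionary element. A spectral step first reduces the dimension to $O(k)$, at a cost $\sigma^2k/\sqrt{nm}$. Each row then still has $O(k)$ noisy coordinates, which would cost $\sigma^2k/m$. The main task is to remove this factor $k$.

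Define
\begin{equation}\label{eq:r}
r_{n,m}(k)^2=\varepsilon_k(W^*)^2+\frac{\sigma^2k}{\sqrt{nm}}+\frac{\sigma^2+\rho^2+b\rho}{m}.
\end{equation}
Throughout this section $m$ is larger than a constant depending on $\ell$. We set $N=\lfloor n/4\rfloor\wedge m^2$, so that $m/5\le N\le m^2$. The construction uses two disjoint blocks $\bH_1,\bH_2$ of $N$ rows each, and two parameters $k\in\mathbb N$ and $r>0$. The pair $(k,r)$ is \emph{admissible} if $k\le\sqrt m$ and $r_{N,m}(k)\le r\le2\rho$. We index the rows of $\bH_2$ by $[N]$ and put $d=(\ell+2)k$.

\subsection{Reduction to independent views}\label{ssec:views}

Let $\mu_i\in\RR^d$ be vectors indexed by a subset of $[N]$. A \emph{$\beta$-view} of them is a family of independent random vectors $x_i$ such that
\begin{equation}\label{eq:view}
\max_i\|\Ex x_i-\mu_i\|\le\beta,\qquad
\|\mathbf B\|\le\beta\sqrt{N/k},\qquad
\Cov(x_i)\preceq\beta^2\Big(1\wedge\frac{\sqrt N}{k^2}\Big)\bI ,
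\end{equation}
where $\mathbf B$ is the matrix with rows $\Ex x_i-\mu_i$. We now extract $T=t^6$ independent views from the single matrix $\bH_2$.

Let $\widehat\bG$ agree with $\bH_1^\top\bH_1$ off the diagonal. When $n\gg m$, keeping the diagonal and deleting it both create too much bias. We impute it instead, using a dissimilarity of the type introduced by \citet{ZLZ17} (see also \citealp{Zel26}):
\[
\widehat G_{jj}=\widehat G_{jj'},\qquad
j'\in\arg\min_{j''\ne j}\ \max_{p\notin\{j,j''\}}|\widehat G_{jp}-\widehat G_{j''p}| .
\]
Put $\eta=t^6Nmr^2/k$ and $\bM=\widehat\bG+2\eta\bI$. Let the columns of $\bPsi\in\RR^{m\times d}$ be $d$ leading orthonormal eigenvectors of $\bM$. Fix $T$ disjoint sets $J\subset[m]$ of size $\lfloor m/T\rfloor$. Let $\bE_J$ be the $m\times|J|$ matrix that selects the columns in $J$, and define
\[
\bL_J=(\bE_J^\top\bM\bE_J)^{-1}\bE_J^\top\bM,\qquad \mathbf X^J=\bH_2\bE_J\bL_J\bPsi .
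\]
Thus $\bL_J$ is a ridge predictor of a whole row from its entries in $J$.

\begin{prop}\label{prop:views}
Let $(k,r)$ be admissible and $\beta=t^7\sqrt m\,r$. W.h.p.\ over $\bH_1$ and the latent variables, $\bM$ is positive definite and $\sup_u\|\theta(u)-\bPsi\bPsi^\top\theta(u)\|\le\beta$. On the same event, conditionally on $\bH_1$ and the latent variables, the matrices $\mathbf X^J$ are independent $\beta$-views of the vectors $\mu_i=\bPsi^\top\theta(U_i)$, $i\in[N]$.
\end{prop}

A view is \emph{fresh} if it has not been used before. Given a batch of $t^2$ views, we \emph{query} $\langle\mu_i,w\rangle$ by taking the median of $\langle x_i,w\rangle$ over the batch. Suppose $w$ is independent of the $i$th rows of the batch. Chebyshev's and Hoeffding's inequalities then show that
\begin{equation}\label{eq:query}
\text{the error of the query is at most }3\beta\|w\|\text{ with probability at least }1-e^{-t^2/8}.
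\end{equation}

\subsection{Estimating tensor powers}\label{ssec:tensor}

In this subsection and the next one, we work under the following condition:
\begin{equation}\label{eq:norm}
N\ge t^{16}k^2,\quad\text{and we are given independent $t^{-8}$-views of vectors }(v_i)_{i\in A}\text{ with }\|v_i\|\le1 .
\end{equation}
Let $\bPhi_j=\bPhi_j(A)$ be the matrix with rows $v_i^{\otimes j}$, $i\in A$. Set
\[
\lambda_0=\frac N{kt^3},\qquad q=kt^6,\qquad\omega=\frac Nq,\qquad\tau^2=\frac{\omega}{t^2},\qquad
\mathsf T(g)=g\,\mathbf 1\{\|g\|\le\tau\}.
\]
We define subspaces $\mathcal V_j\subset(\RR^d)^{\otimes j}$, with orthogonal projectors $\bPi_j$, starting from $\mathcal V_0=\RR$. For $j=1,\dots,t$, let $y_i$ and $y_i'$ each be the tensor product of the $i$th rows of $j$ fresh views. Put $g_i=(\bPi_{j-1}\otimes\bI)y_i$ and $g_i'=(\bPi_{j-1}\otimes\bI)y'_i$, and consider the operator
\[
\bS_j=\frac12\sum_{i\in A}\big(\mathsf T(g_i)\mathsf T(g_i')^\top+\mathsf T(g_i')\mathsf T(g_i)^\top\big)
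\quad\text{on }\mathcal V_{j-1}\otimes\RR^d .
\]
Let $\mathcal V_j$ be spanned by eigenvectors for its $q$ largest eigenvalues. If $\mathcal V_{j-1}\otimes\RR^d$ has dimension at most $q$, keep the whole space. Finally, for $j\in\{t-1,t\}$, let $\widehat\bPhi_j$ have rows $\widehat\phi_{j,i}=\mathsf T(\bPi_jy_i)$, where $y_i$ is again a product of $j$ fresh views.

No large tensor is ever formed. An orthonormal basis of $\mathcal V_j$ is stored as a matrix of size at most $qd\times q$, and $\bPi_j(y\otimes x)=\bPi_j((\bPi_{j-1}y)\otimes x)$ is computed recursively.

\begin{prop}\label{prop:tensor}
Assume \eqref{eq:norm} and let $\lambda\ge\lambda_0\vee\|\bPhi_t\|^2$. Then
\begin{equation}\label{eq:key}
\|\bPhi_j\|^2\le2^{t-j+1}\lambda\qquad(0\le j\le t),
\end{equation}
and w.h.p.\ $\|\widehat\bPhi_j-\bPhi_j\|\le\sqrt\lambda/20$ for $j\in\{t-1,t\}$. At most $2t^2$ views are used.
\end{prop}

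Inequality \eqref{eq:key} explains the choice of a logarithmic order. Noise in one factor of a tensor power is amplified by the operator norm of the remaining factors. At order $t$, dropping a factor costs only a constant, for every configuration of the $v_i$.

\subsection{Finding correlated directions}\label{ssec:peel}

The next procedure removes indices from $A$ and gives each removed index a unit vector. It runs one \emph{phase} for each $\lambda=N,N/2,N/4,\dots$ exceeding $\lambda_0$. A phase computes $\widehat\bPhi_{t-1}$ and $\widehat\bPhi_t$ for the current set $A$, and reserves one fresh batch for queries. It then repeats the following steps as long as the submatrix $\widehat\bPhi_t(A)$ of remaining rows has norm greater than $0.6\sqrt\lambda$.
\begin{enumerate}\itemsep=0pt
\item Compute a leading unit right singular vector $p\in\mathcal V_t$ of $\widehat\bPhi_t(A)$.
\item For $i\in A$, define $z_i\in\RR^d$ by $\langle z_i,x\rangle=\langle p,\widehat\phi_{t-1,i}\otimes x\rangle$ for all $x\in\RR^d$.
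\item For each $i\in A$ with $z_i\ne0$, query $\langle v_i,z_i/\|z_i\|\rangle$. If the answer has modulus at least $1/5$, remove $i$ and set $u_i=\pm z_i/\|z_i\|$, with the sign of the answer. If no index is removed, end the phase.
\end{enumerate}

\begin{prop}\label{prop:peel}
Assume \eqref{eq:norm}. W.h.p., every removed index satisfies $\langle v_i,u_i\rangle\ge1/6$, and the final set $A$ satisfies $\|\bPhi_t(A)\|^2\le\lambda_0$. At most $3t^3$ views are used.
\end{prop}

\subsection{Denoising points on a curve}\label{ssec:curve}

Suppose we have $\beta$-views of $\mu_1,\dots,\mu_N$. We construct estimates $c_1,\dots,c_N$.

If $N<t^{16}k^2$, take $t^2$ views. Among the $t^2$ observations of $\mu_i$, let $c_i$ be one at which the smallest ball containing more than half of them is centered.

If $N\ge t^{16}k^2$, start from $c_i=0$ and $R=\sqrt m\,\beta$. Repeat the following \emph{round} while $R>t^8\beta$. In a round, $F$ ranges over the spans of all $(\ell+2)$-tuples of current estimates, and $\bQ$ denotes the orthogonal projector on $F^\perp$. Steps 1, 2 and 4 each use fresh views, which are shared by all $F$.
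\begin{enumerate}\itemsep=2pt
\item For each $F$ and each $j$ with $\|\bQ c_j\|\le3R$, estimate by a query
\[
\gamma_j=2\langle\mu_j,\bQ c_j\rangle-\|\bQ c_j\|^2=\|\bQ\mu_j\|^2-\|\bQ(\mu_j-c_j)\|^2 .
\]
Let $A_F$ be the set of those $j$ for which the estimate is at most $2R^2/t$.
\item For each $F$, apply the procedure of Section~\ref{ssec:peel} to $v_j=\bQ\mu_j/R'$, $j\in A_F$, where $R'=R\sqrt{1+3/t}$. The views are transformed in the same way.
\item Form a list of \emph{moves}. It contains $0$ and, for each $F$,
\begin{enumerate}\itemsep=0pt
\item the vectors $\pm Re/\sqrt{(\ell+2)t}$, for $e$ in an orthonormal basis of $F$;
\item the vectors $\bQ c_j$ of norm at most $3R$;
\item the vectors $(R/10)\bQ u_j$, for the directions $u_j$ found in step 2.
\end{enumerate}
\item For each $i$ and each move $w$, estimate by a query the \emph{gain}
\[
\|\mu_i-c_i\|^2-\|\mu_i-c_i-w\|^2=2\langle\mu_i-c_i,w\rangle-\|w\|^2 .
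\]
Add to $c_i$ the move with the largest estimated gain. Multiply $R^2$ by $1-1/((2\ell+4)t)$.
\end{enumerate}

\begin{prop}\label{prop:curve}
Let $k\le\sqrt m$, and let $\pi:[0,1]\to\RR^d$ be a polynomial of degree at most $\ell$ on each interval of a $k$-regular partition. Assume that $\|\mu_i-\pi(U_i)\|\le\beta$ and $\|\mu_i\|\le\sqrt m\,\beta$ for all $i\in[N]$. Assume also that every subinterval of $[0,1]$ of length $1/(kt^2)$ contains at least $N/(4kt^2)$ of the points $U_1,\dots,U_N$. Then at most $t^6$ independent $\beta$-views are used, and w.h.p.
\[
\max_{i\in[N]}\|c_i-\mu_i\|\le t^8\beta .
\]
\end{prop}

When $N\ge k^4$, the noise may have standard deviation $\beta$ in each of the $d$ coordinates. The total error after denoising is then that of a single coordinate, up to logarithms.

\subsection{The final estimator}

Split the rows of $\bH$ into two halves, and take $\bH_1,\bH_2$ from the first half. Run Sections~\ref{ssec:views} and \ref{ssec:curve}, with $\beta=t^7\sqrt m\,r$, for every integer $k\le\sqrt m$ and every $r\le2\rho$ of the form $2^a\rho/\sqrt m$, $a=0,1,\dots$. Discard the runs in which $\bM$ is not positive definite. Let $\mathcal D$ consist of $0$ and of the projections on $[0,\rho]^m$ of all the vectors $\bPsi c_i$ obtained. For each row $i$ of the second half, set
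\[
\widehat\Theta_{i,\bullet}\in\arg\min_{w\in\mathcal D}\|H_{i,\bullet}-w\| .
\]
Then exchange the roles of the two halves. This defines $\widehat\bTheta$, and we put $\widehat W=W_{\widehat\bTheta}$. For $m$ below the constant mentioned above, we take $\widehat\bTheta=0$.

The estimator depends only on $\bH$, $\rho$ and $\ell$. On every input it performs at most $(nm)^C$ arithmetic operations and spectral decompositions of matrices of polynomial size.

\section{Finite sample risk bounds}

\begin{theorem}\label{thm:upper}
Under Assumption~\ref{ass:1}, with $r_{n,m}$ given by \eqref{eq:r},
\[
\mathcal R(\widehat\bTheta,W^*)\le C(\log m)^{30}\min_{1\le k\le\sqrt m}r_{n,m}(k)^2 .
\]
\end{theorem}

To state the consequences for graphs, let
\[
\psi=(\rho\sqrt{nm})^{-2\alpha/(2\alpha+1)}+\frac1{\rho m}.
\]

\begin{corollary}\label{cor}
Consider the Bernoulli model.
\begin{enumerate}\itemsep=0pt
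\item If $W^*\in\mathbb B_k(\rho)$ with $k\le\sqrt m$, then
$\mathcal R(\widehat\bTheta,W^*)\le C(\log m)^{30}\big(\rho k/\sqrt{nm}+\rho/m\big)$.
\item If $W^*\in\mathbb H_{\alpha,\mathcal L}(\rho)$ with $0<\alpha\le\ell+1$, then
\[
\mathcal R(\widehat\bTheta,W^*)+\Ex\,\delta(\widehat W,W^*)^2\le C(\log m)^{30}\rho^2\,(\psi+m^{-\alpha}).
\]
\end{enumerate}
\end{corollary}

The term $m^{-\alpha}$ can be dropped when
\begin{equation}\label{eq:range}
\psi\ge m^{-\alpha}.
\end{equation}
This condition always holds for $\alpha\ge1$. For $\alpha<1$ it holds if $\rho\le m^{\alpha-1}$ or if $\rho^2n\le m^{2\alpha}$.

Let us compare Corollary~\ref{cor} with least squares, first for $\alpha\ge1$. Theorem~1 and Proposition~2 of \citet{DM23}, applied with about $\sqrt{\rho m}$ blocks on each side, show that the minimax risk is at most $C\rho(\log m)/m$. By Theorem~\ref{thm:lower} below it is at least $c\rho/m$. The ratio of our rate to $\rho/m$ is
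\begin{equation}\label{eq:gap}
\frac{\rho^2\psi}{\rho/m}=1+\bigg(\frac{(\rho m)^{1+1/\alpha}}{\rho n}\bigg)^{\alpha/(2\alpha+1)} .
\end{equation}
Hence $\widehat\bTheta$ is minimax up to logarithms as soon as $\rho n\ge(\rho m)^{1+1/\alpha}$. This is a condition on the typical degrees $\rho n$ of the products and $\rho m$ of the customers. Table~\ref{tab} displays the dense Lipschitz case.

For $\alpha\le1$ and $\rho=1$, the corollary bounds $\Ex\,\delta(\widehat W,W^*)^2$ by $m^{-\alpha}$, up to logarithms, once $n\ge m^{2\alpha}$. This is the order of the least squares bound in Theorem~3 of \citet{DM23}.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & $n=m$ & $m\le n\le m^2$ & $n\ge m^2$\\
\midrule
Minimax risk & $m^{-1}$ & $m^{-1}$ & $m^{-1}$\\
Bound for singular value thresholding & $m^{-2/3}$ & $m^{-2/3}$ & $m^{-2/3}$\\
Corollary~\ref{cor} and Theorem~\ref{thm:lower} & $m^{-2/3}$ & $(nm)^{-1/3}$ & $m^{-1}$\\
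\bottomrule
\end{tabular}
\caption{Rates for Lipschitz graphons and $\rho=1$, up to logarithms.}\label{tab}
\end{table}

\begin{remark}
At $n=m^2$ in Table~\ref{tab} we have $k=\sqrt m$, so that $n=k^4$. A version of Proposition~\ref{prop:curve} requiring a higher power of $k$ would miss this threshold. The power $4$ is also the one below which \citet{CV26a} prove low-degree hardness of clustering $2k$ Gaussians in dimension $k$ at polylogarithmic separation.
\end{remark}

\section{Lower bounds on the risk}

Following \citet{SW22} and \citet{LG24}, let $\mathcal P_D$ be the set of estimators whose entries are polynomials of degree at most $D$ in the entries of $\bH$. Polylogarithmic degree is the customary proxy for polynomial time in problems of this kind.

\begin{theorem}\label{thm:lower}
Consider the Bernoulli model and let $D\ge1$.
\begin{enumerate}\itemsep=0pt
\item For $2\le k\le\sqrt m$,
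\[
\inf_{\widetilde\bTheta\in\mathcal P_D}\ \sup_{W^*\in\mathbb B_k(\rho)}\mathcal R(\widetilde\bTheta,W^*)\ge c\Big(\rho^2\wedge\frac{\rho k}{D^4\sqrt{nm}}\Big)+\frac{c\rho}m .
\]
\item For $\alpha\ge1$, and more generally under \eqref{eq:range},
\[
\inf_{\widetilde\bTheta\in\mathcal P_D}\ \sup_{W^*\in\mathbb H_{\alpha,\mathcal L}(\rho)}\mathcal R(\widetilde\bTheta,W^*)\ge c\,D^{-4}\rho^2\psi .
\]
\item On both classes, the maximal risk of any estimator is at least $c\rho/m$.
\end{enumerate}
\end{theorem}

The risk of $\widehat\bTheta$ never exceeds $\rho^2$, so for polylogarithmic $D$ these bounds match Corollary~\ref{cor} up to logarithms. In this sense \eqref{eq:gap} is the size of the computational gap. Each bound is proved for one explicit graphon, and remains valid if the estimator knows that graphon.

\section{Proofs of results stated in previous sections}

We first record some consequences of admissibility. Since $r>\varepsilon_k(W^*)$, there is a piecewise polynomial $P$ with $\sup|W^*-P|\le r$, and then $\sup|P|\le3\rho$. Moreover,
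\begin{equation}\label{eq:adm}
\frac{\rho k}m\le\frac\rho{\sqrt m}\le r,\qquad mr^2\ge\sigma^2\Big(1\vee\frac{k^2}{\sqrt N}\Big).
\end{equation}
By Markov's inequality for polynomials, the partial derivatives of $P$ are at most $Ck\rho$ inside each cell. Thus, if $u,u'$ lie in the same interval of the partition and $|u-u'|\le5t^2/m$, then
\begin{equation}\label{eq:twin}
\sup_v|W^*(u,v)-W^*(u',v)|\le2r+C\rho kt^2/m\le Ct^2r .
\end{equation}
The same holds in the second variable. By Chernoff's bound, w.h.p.\ every subinterval of $[0,1]$ of length $5t^2/m$ contains at least three of the $V_j$ and at least one of $U_1,\dots,U_N$. For the same reason, the assumption of Proposition~\ref{prop:curve} on the $U_i$ holds w.h.p.

\subsection{Proof of Theorem~\ref{thm:upper} (oracle inequality)}

The loss is at most $\rho^2$ and $r_{n,m}(k)^2\ge\rho^2/m$, so we may assume that $m$ is large. Fix $k\le\sqrt m$. Either $N\ge n/5$, or $N=m^2$ and $k/\sqrt{Nm}\le1/m$. In both cases $r_{N,m}(k)\le2r_{n,m}(k)$. If $r_{N,m}(k)>\rho$ there is nothing to prove. Otherwise one of the runs uses an admissible pair $(k,r)$ with $r\le4r_{n,m}(k)$.

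In this run, apply Proposition~\ref{prop:views}, and then Proposition~\ref{prop:curve} with $\pi(u)=\bPsi^\top(P(u,V_j))_{j\in[m]}$. The assumptions hold because $\|\mu_i-\pi(U_i)\|\le\sqrt m\,r\le\beta$ and $\|\mu_i\|\le\sqrt m\,\rho\le\sqrt m\,\beta$. W.h.p., we obtain $\|\theta(U_i)-\bPsi c_i\|\le2t^8\beta$ for all $i\in[N]$. Projection on $[0,\rho]^m$ does not increase these distances. By \eqref{eq:twin},
\[
\sup_u\ \min_{w\in\mathcal D}\|\theta(u)-w\|\le Ct^{15}\sqrt m\,r .
\]

Now take a row of the second half, with mean $\theta$, noise $\xi$ and estimate $\widehat w$. Let $w^*$ be the element of $\mathcal D$ closest to $\theta$. The definition of $\widehat w$ gives
\[
\|\widehat w-\theta\|^2\le\|w^*-\theta\|^2+2\langle\xi,\widehat w-w^*\rangle .
\]
Given the latent variables, $\xi$ is independent of $\mathcal D$, and $|\mathcal D|\le m^3$. By Bernstein's inequality, w.h.p.\ $\langle\xi,w-w^*\rangle\le C(\sigma\sqrt t\,\|w-w^*\|+b\rho t)$ for all $w\in\mathcal D$. It follows that
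\[
\|\widehat w-\theta\|^2\le C\|w^*-\theta\|^2+Ct(\sigma^2+b\rho)\le Ct^{30}mr^2 .
\]
The exceptional event has probability at most $1/m$, so it adds at most $\rho^2\le mr^2$ to the expectation. Summing over the rows of both halves completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor} (rates in the Bernoulli model)}

The first claim is immediate. For the second, let $S=\rho\sqrt{nm}\ge1$. Then
\[
r_{n,m}(k)^2\le C\rho^2\Big(k^{-2\alpha}+\frac kS+\frac1{\rho m}\Big),
\]
and we take $k=\lfloor S^{1/(2\alpha+1)}\wedge\sqrt m\rfloor$. For the graphon, use
$\delta(\widehat W,W^*)\le\|\widehat\bTheta-\bTheta^*\|_{\sf F}/\sqrt{nm}+\delta(W_{\bTheta^*},W^*)$.
Proposition~1 of \citet{DM23} states that, if $W^*$ is H\"older with exponent $\alpha'\le1$ and constant $\mathcal L'$, then
\[
\Ex[\delta(W_{\bTheta^*},W^*)^2]^{1/2}\le2\mathcal L'(n^{-\alpha'/2}+m^{-\alpha'/2}).
\]
We apply it with $\alpha'=\alpha\wedge1$ and $\mathcal L'=C\rho$, and note that $1/m\le\psi$. \qed

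\section{Proofs of the propositions}

\subsection{Proof of Proposition~\ref{prop:views} (construction of the views)}

Let $\bTheta_1,\bTheta_2$ be the mean matrices of $\bH_1,\bH_2$. Put $\bXi=\bH_1-\bTheta_1$ and $\bG=\bTheta_1^\top\bTheta_1$. Admissibility implies
\begin{equation}\label{eq:eta}
\sigma^2\sqrt{Nm}+\sigma^2m+(\sigma^2+\rho^2)\sqrt N+N\rho r\le C\eta/t^6 .
\end{equation}

\paragraph{The Gram matrix.} We show that w.h.p.
\begin{equation}\label{eq:M}
\tfrac12(\bG+\eta\bI)\preceq\bM\preceq3(\bG+\eta\bI).
\end{equation}
Condition on the latent variables. The entries of $\bXi$ have variance at most $\sigma^2$. Since $b\le\sigma\sqrt m$, w.h.p.\ they are all bounded by $Ct\sigma\sqrt m$. Bernstein's inequality for their capped squares shows that each row $\xi_i$ satisfies $\|\xi_i\|^2\le Ct^3\sigma^2m$ w.h.p. Let $\mathbf O$ be the off-diagonal part of $\bXi^\top\bXi$, and put
\[
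\widetilde\bG=\bG+\bTheta_1^\top\bXi+\bXi^\top\bTheta_1+\mathbf O .
\]
This matrix agrees with $\widehat\bG$ off the diagonal. We apply Lemma~\ref{lem:bern} three times to sums over the rows, using \eqref{eq:eta} each time.

First, the off-diagonal part $\bY_i$ of $\xi_i\xi_i^\top$ is centered, $\|\bY_i\|\le\|\xi_i\|^2$, and $\Ex\bY_i^2$ is diagonal with entries at most $m\sigma^4$. Hence $\|\mathbf O\|\le Ct^4\sigma^2\sqrt{Nm}\le C\eta/t$.

Second, write $\mathbf Z=(\bG+\eta\bI)^{-1/2}\bTheta_1^\top\bXi=\sum_ia_i\xi_i^\top$, where $\sum_ia_ia_i^\top\preceq\bI$. Then $\|a_i\|\le1$ and $\sum_i\|a_i\|^2\le m$, so the variance parameter is at most $m\sigma^2$. Hence $\|\mathbf Z\|^2\le Ct^5\sigma^2m\le C\eta/t$. For a unit vector $x$,
\[
2|x^\top\bTheta_1^\top\bXi x|\le\tfrac12x^\top(\bG+\eta\bI)x+2\|\mathbf Z\|^2 .
\]
So far we have $\pm(\widetilde\bG-\bG)\preceq\frac12\bG+(\frac12+C/t)\eta\bI$.

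Third, the scalar case of the lemma gives
\[
\max_{j,p}|\widetilde G_{jp}-G_{jp}|\le Ct(\sigma^2+\rho^2)\sqrt N+Ct^3\sigma^2m\le C\eta/t .
\]

It remains to control the imputed diagonal. Write $\approx$ for equality up to $C\eta/t$. By \eqref{eq:twin}, each column $j$ has at least two \emph{twins} $l\ne j$, for which $|G_{jp}-G_{lp}|\le Ct^2N\rho r\le C\eta/t$ for every $p$. A twin competes in the definition of $j'$, so $G_{jp}\approx G_{j'p}$ for all $p\notin\{j,j'\}$. Taking a twin $l\ne j'$, we get
\[
\widetilde G_{jj}\approx G_{jj}\approx G_{jl}\approx G_{j'l}\approx G_{j'j}\approx\widehat G_{jj'}=\widehat G_{jj}.
\]
Thus $\pm(\widehat\bG-\bG)\preceq\frac12\bG+\eta\bI$ for large $m$, which gives \eqref{eq:M}.

\paragraph{Transfer to other rows.} Apply Lemma~\ref{lem:sample} to $f=\theta$ with $\epsilon^2=mr^2$, conditionally on the $V_j$, for both blocks of rows. Together with \eqref{eq:M}, it gives w.h.p.
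\begin{equation}\label{eq:transfer}
\bTheta_2^\top\bTheta_2\preceq C\bM,\qquad\theta(u)\theta(u)^\top\preceq C(k/N)\bM\quad\text{for all }u .
\end{equation}
The matrix $\bTheta_1$ is the sum of a matrix of rank at most $(\ell+1)k$ and a matrix of squared Frobenius norm at most $Nmr^2$. The $(d+1)$st eigenvalue of $\bG$ is therefore at most $Nmr^2/k\le\eta$, and that of $\bM$ is at most $6\eta$. By \eqref{eq:transfer}, $\|(\bI-\bPsi\bPsi^\top)\theta(u)\|^2\le Ck\eta/N\le\beta^2$.

\paragraph{The views.} Apply Lemma~\ref{lem:sample} to the columns of $\bTheta_1$ with $\epsilon^2=Nr^2$, conditionally on the $U_i$. Do so once for all the columns and once for each $J$. W.h.p.,
\[
\bTheta_1\bTheta_1^\top\preceq8T\,(\bTheta_1\bE_J)(\bTheta_1\bE_J)^\top+4\eta\bI .
\]
Recall that $\bA\bA^\top\preceq\mathbf B\mathbf B^\top$ implies $\bA=\mathbf B\mathbf K$ for some $\mathbf K$ with $\|\mathbf K\|\le1$. We take $\mathbf B=[\sqrt{8T}\,\bTheta_1\bE_J,\ 2\sqrt\eta\,\bI]$. This yields a matrix $\bL^*$ with $\|\bL^*\|^2\le8T$ and $\|\bTheta_1(\bE_J\bL^*-\bI)\|^2\le4\eta$.

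By the normal equations, $\bL_J$ minimizes $(\bE_J\bL-\bI)^\top\bM(\bE_J\bL-\bI)$ in the Loewner order. Put $\mathbf K_J=\bE_J\bL_J-\bI$. Comparing with $\bL^*$ and using \eqref{eq:M}, we find
\[
\mathbf K_J^\top\bM\mathbf K_J\preceq CT\eta\,\bI .
\]
Since $\bM\succeq\eta\bI/2$, this also gives $\|\bL_J\|^2\le CT$.

The bias of $\mathbf X^J$ is $\bTheta_2\mathbf K_J\bPsi$. By \eqref{eq:transfer}, its squared operator norm is at most $CT\eta\le\beta^2N/k$, and its squared row norms are at most $CT\eta k/N\le\beta^2$. Each row of $\mathbf X^J$ has covariance at most $CT\sigma^2\bI$, which satisfies \eqref{eq:view} by \eqref{eq:adm}. Different rows and different views use disjoint entries of $\bH_2$, so they are conditionally independent. \qed

\subsection{Proof of Proposition~\ref{prop:tensor} (tensor powers)}

For $|x|\le1$ we have $|x|^j\le2^{t-j}x^t+2^{-j}$, as is seen by distinguishing $|x|\ge1/2$ from $|x|<1/2$. Apply this to the entries $\langle v_i,v_{i'}\rangle^j$ of $\bPhi_j\bPhi_j^\top$. Entrywise domination by a nonnegative matrix implies domination of operator norms, so
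\[
\|\bPhi_j\|^2\le2^{t-j}\|\bPhi_t\|^2+2^{-j}N .
\]
As $N\le2^t$ and $\lambda\ge1$, this proves \eqref{eq:key}.

\paragraph{Moments of a product of views.} Let $s=t^{-16}(1\wedge\sqrt N/k^2)$ be the bound on the covariances. Consider $y_i=x_i^1\otimes\dots\otimes x_i^j$ with $j\le t$. For $K\subset[j]$, put $\bar y_{i,K}=\bigotimes_{a\in K}\Ex x_i^a$, and let $\bar\bPhi_K$ be the matrix with these rows. We have $\|\bar y_{i,K}\|^2\le(1+t^{-8})^{2t}\le3/2$. Replacing the factors by $v_i$ one at a time, and using Lemma~\ref{lem:schur} and \eqref{eq:view}, we get
\begin{equation}\label{eq:bias}
\|\bar\bPhi_K-\bPhi_{|K|}\|\le2t\cdot t^{-8}\sqrt{N/k}\le\sqrt\omega/2 .
\end{equation}
Since the views are independent,
\[
\Cov(y_i)\preceq\sum_{K\subsetneq[j]}s^{\,j-|K|}\ \bar y_{i,K}\bar y_{i,K}^\top\otimes\bI ,
\]
where $\bI$ acts on the factors outside $K$. Hence $\|\Cov(y_i)\|\le4ts$ and $\|\Ex y_iy_i^\top\|\le2$. Summing over $i$, and using \eqref{eq:key} and \eqref{eq:bias}, we also obtain
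\begin{equation}\label{eq:cov}
\Big\|\sum_i\Cov(y_i)\Big\|\le C2^{t-j}\lambda\big((1+2s)^j-1\big)\le C2^{t-j}\,ts\,\lambda .
\end{equation}

\paragraph{Truncation.} Condition on $\mathcal V_{j-1}$ and let $g_i=(\bPi_{j-1}\otimes\bI)y_i$. We have $sk\le t^{-16}\sqrt N/k$ and $\sqrt N/k\ge t^8$. Therefore
\begin{equation}\label{eq:second}
\Ex\|g_i\|^2\le(2+4tsq)(2+sd)\le\frac{CN}{t^{16}k^2}=\frac{C\tau^4}N ,
\qquad\prob(\|g_i\|>\tau)\le\frac{C\tau^2}{N}.
\end{equation}
By the Cauchy--Schwarz inequality, $\|\Ex\mathsf T(g_i)-\Ex g_i\|^2\le2\,\prob(\|g_i\|>\tau)$. Thus truncation changes the matrix of means by at most $C\tau\le\sqrt\omega/2$ in norm. For a unit vector $x$, we also have
\begin{equation}\label{eq:covT}
\mathbf{Var}\langle x,\mathsf T(g_i)\rangle\le\Ex\langle x,\mathsf T(g_i)-\Ex g_i\rangle^2\le\mathbf{Var}\langle x,g_i\rangle+2\,\prob(\|g_i\|>\tau).
\end{equation}
If $y_i$ is independent of $\mathcal V_j$, all these bounds hold for $\bPi_jy_i$ as well, since $\|\bPi_jy_i\|\le\|g_i\|$.

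\paragraph{The subspaces.} Let $\bA=\bPhi_j(\bPi_{j-1}\otimes\bI)$. By the above, the matrices with rows $\Ex\mathsf T(g_i)$ and $\Ex\mathsf T(g_i')$ are both within $\sqrt\omega$ of $\bA$. Since $g_i$ and $g_i'$ are independent,
\[
\tfrac12\bA^\top\bA-3\omega\bI\preceq\Ex\bS_j\preceq2\bA^\top\bA+2\omega\bI .
\]
The summands $\mathsf T(g_i)\mathsf T(g'_i)^\top$ have norm at most $\tau^2$. By \eqref{eq:second} and $\|\Ex g_ig_i^\top\|\le2$, their variance parameter is at most $C\tau^4$. They act on a space of dimension at most $qd$. Lemma~\ref{lem:bern} gives $\|\bS_j-\Ex\bS_j\|\le Ct\tau^2\le\omega$ w.h.p.

Since $\|\bA\|_{\sf F}^2\le N=q\omega$, the $(q+1)$st eigenvalue of $\bS_j$ is at most $5\omega$. Every unit vector $x\in\mathcal V_{j-1}\otimes\RR^d$ orthogonal to $\mathcal V_j$ thus satisfies $\frac12\|\bA x\|^2\le9\omega$. Write
\[
\bI-\bPi_j=(\bI-\bPi_{j-1})\otimes\bI+(\bPi_{j-1}\otimes\bI-\bPi_j).
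\]
Lemma~\ref{lem:schur} and induction on $j$ give
\[
\|\bPhi_j(\bI-\bPi_j)\|\le\|\bPhi_{j-1}(\bI-\bPi_{j-1})\|+\sqrt{18\omega}\le5j\sqrt\omega .
\]

\paragraph{Conclusion.} Let $j\in\{t-1,t\}$ and condition on the subspaces. We have shown that
\[
\|\Ex\widehat\bPhi_j-\bPhi_j\|\le(5t+1)\sqrt\omega\le6\sqrt{\lambda/t}.
\]
The rows $\zeta_i$ of $\widehat\bPhi_j-\Ex\widehat\bPhi_j$ are independent, lie in $\mathcal V_j$ and have norm at most $2\tau$. By \eqref{eq:cov}, \eqref{eq:second} and \eqref{eq:covT},
\[
\Sigma:=\Big\|\sum_i\Ex\zeta_i\zeta_i^\top\Big\|\le C(ts\lambda+\tau^2).
\]
Apply Lemma~\ref{lem:bern} to the centered matrices $\zeta_i\zeta_i^\top-\Ex\zeta_i\zeta_i^\top$, whose variance parameter is at most $4\tau^2\Sigma$. W.h.p.,
\[
\|\widehat\bPhi_j-\Ex\widehat\bPhi_j\|^2\le2\Sigma+Ct\tau^2\le C\lambda/t .
\]
The claim follows for large $m$. The number of views is $t(t+1)+2t-1\le2t^2$. \qed

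\subsection{Proof of Proposition~\ref{prop:peel} (correlated directions)}

There are at most $t$ phases, and each uses at most $3t^2$ views. Initially $\|\bPhi_t(A)\|^2\le N$. It suffices to consider a phase that starts with $\|\bPhi_t(A)\|^2\le\lambda$, and to show that its removals are correct and that it ends with $\|\bPhi_t(A)\|^2\le\lambda/2$. Condition on estimates $\widehat\bPhi_{t-1},\widehat\bPhi_t$ that satisfy Proposition~\ref{prop:tensor}. Those bounds remain true for every subset of the rows.

\paragraph{All queries are accurate.} The directions depend on earlier answers from the same batch, so \eqref{eq:query} does not apply directly. We use an argument familiar from adaptive data analysis \citep{BH15}. Fix $i$, and consider the modified phase in which $i$ is never removed. It has at most $N$ iterations and never uses the $i$th rows of the batch. By \eqref{eq:query}, w.h.p.\ the query for row $i$ has error at most $3t^{-8}$ in every direction $z_i/\|z_i\|$ arising in the modified phase. The actual phase produces the same directions up to and including the iteration at which $i$ is removed. A union bound over $i$ shows that all actual queries have error at most $3t^{-8}$. In particular, every removed index satisfies $\langle v_i,u_i\rangle\ge1/6$.

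\paragraph{Every iteration removes an index.} By Lemma~\ref{lem:schur}, the matrix with rows $\widehat\phi_{t-1,i}\otimes v_i$ is within $\sqrt\lambda/20$ of $\bPhi_t(A)$. It is therefore within $\sqrt\lambda/10$ of $\widehat\bPhi_t(A)$. Applying it to $p$ gives
\[
\sum_{i\in A}\langle z_i,v_i\rangle^2\ge(0.6-0.1)^2\lambda .
\]
On the other hand, $p$ can be viewed as a matrix of unit Frobenius norm. With \eqref{eq:key}, this gives
\[
\sum_{i\in A}\|z_i\|^2\le\|\widehat\bPhi_{t-1}\|^2\le2.05^2\lambda .
\]
Hence some $i$ has $z_i\ne0$ and $|\langle z_i,v_i\rangle|\ge0.24\,\|z_i\|$. This index is removed.

The phase can thus end only when $\|\widehat\bPhi_t(A)\|\le0.6\sqrt\lambda$. At that point $\|\bPhi_t(A)\|^2\le0.65^2\lambda\le\lambda/2$. \qed

\subsection{Proof of Proposition~\ref{prop:curve} (denoising)}

Suppose first that $N<t^{16}k^2$. By \eqref{eq:view}, $\Ex\|x_i-\mu_i\|^2\le\beta^2(1+d\sqrt N/k^2)\le Ct^8\beta^2$. W.h.p., more than half of the $t^2$ observations are within $Ct^4\beta$ of $\mu_i$. The selected ball then has radius at most $2Ct^4\beta$ and contains one of these observations. Hence $\|c_i-\mu_i\|\le3Ct^4\beta\le t^8\beta$.

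Now let $N\ge t^{16}k^2$. There are at most $Ct^2$ rounds, each using at most $3t^3+2t^2$ views, so $t^6$ views suffice. We prove by induction that w.h.p.
\begin{equation}\label{eq:inv}
\max_{j\in[N]}\|\mu_j-c_j\|\le R .
\end{equation}
This holds at the start. Assume it holds at the beginning of a round, and condition on the past.

All vectors queried in steps 1 and 4 have norm at most $3R$. By \eqref{eq:query}, the estimates in these steps have error at most $18\beta R\le18R^2/t^8$. For $j\in A_F$, it follows that
\[
\|\bQ\mu_j\|^2=\gamma_j+\|\bQ(\mu_j-c_j)\|^2\le R^2(1+3/t).
\]
So $\|v_j\|\le1$, and the transformed views are $t^{-8}$-views. Proposition~\ref{prop:peel} therefore applies simultaneously to all the subspaces $F$, of which there are at most $N^{\ell+2}$.

We claim that, if $\|\mu_i-c_i\|^2\ge R^2(1-1/t)$, then some move has gain at least $R^2/((\ell+2)t)$ for row $i$. The claim implies the induction step. Indeed, the chosen move is within $36R^2/t^8$ of the best gain, and the zero move is available to the other rows. After the update, every squared error is then at most
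\[
R^2\Big(1-\frac1{(\ell+2)t}+\frac{36}{t^8}\Big)\le R^2\Big(1-\frac1{(2\ell+4)t}\Big).
\]

To prove the claim, let $I$ be the interval of the partition that contains $U_i$. Choose rows $j_0,\dots,j_\ell$ whose latent variables lie in $I$, at mutual distances at least $|I|/(2\ell+2)$. Let $F$ be spanned by $c_i,c_{j_0},\dots,c_{j_\ell}$. By \eqref{eq:inv}, the polynomial $\bQ\pi$ has norm at most $R+\beta\le2R$ at these $\ell+1$ points. Lagrange interpolation bounds its derivative on $I$ by $CR/|I|\le CkR$.

Take a subinterval of $I$ of length $1/(kt^2)$ that contains $U_i$, and let $B$ be the set of rows with latent variable in it. Then
\begin{equation}\label{eq:B}
|B|\ge\frac N{4kt^2},\qquad\|\bQ(\mu_j-\mu_i)\|\le\frac{CR}{t^2}\quad(j\in B).
\end{equation}
Since $\bQ c_i=0$, we have $\|\bQ\mu_i\|\le R$. Consequently $\|\bQ c_j\|\le3R$ for $j\in B$. There are three cases.

\emph{Case 1: the projection of $\mu_i-c_i$ on $F$ has squared norm at least $R^2/t$.} One of its coordinates in the basis of $F$ has modulus at least $R/\sqrt{(\ell+2)t}$. The corresponding move of type (a) has gain at least $R^2/((\ell+2)t)$.

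\emph{Case 2: some $j\in B$ is not in $A_F$.} Then $\gamma_j\ge2R^2/t-18R^2/t^8$. By \eqref{eq:B}, the gain of the move $\bQ c_j$ for row $i$ is
\[
2\langle\mu_i,\bQ c_j\rangle-\|\bQ c_j\|^2\ge\gamma_j-CR^2/t^2\ge R^2/t .
\]

\emph{Case 3: neither of the above holds.} Then $B\subset A_F$ and $\|\bQ\mu_i\|^2\ge R^2(1-2/t)$, so $\|v_i\|^2\ge1-5/t$. By \eqref{eq:B}, $\langle v_j,v_{j'}\rangle\ge1-6/t$ for all $j,j'\in B$. For large $m$,
\[
\|\bPhi_t(B)\|^2\ge|B|(1-6/t)^t\ge\frac{e^{-7}N}{4kt^2}>\lambda_0 .
\]
By Proposition~\ref{prop:peel}, some $j\in B$ is removed, and its direction satisfies
\[
\langle\mu_i-c_i,\bQ u_j\rangle=\langle\bQ\mu_i,u_j\rangle\ge R/6-CR/t^2\ge R/10 .
\]
The move $(R/10)\bQ u_j$ thus has gain at least $R^2/100$.

This proves the claim, and hence \eqref{eq:inv}. The loop ends with $R\le t^8\beta$. \qed

\section{Proof of Theorem~\ref{thm:lower} (lower bounds)}

Let $h\ge1$ be a power of two with $h^2\le m$. Let $\bA$ be an $h\times h$ Hadamard matrix, so that its entries are $\pm1$ and $\|\bA\|=\sqrt h$. Let $\varphi:[0,1]\to[-1,1]$ satisfy $\varphi(1-x)=-\varphi(x)$ almost everywhere, with $\nu=(\int_0^1\varphi^2)^2>0$. For $0<a\le1/4$, define
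\begin{equation}\label{eq:hard}
W^*(u,v)=\frac\rho2+\rho a\,A_{\lfloor hu\rfloor,\lfloor hv\rfloor}\,\varphi(\{hu\})\,\varphi(\{hv\}),\qquad u,v\in[0,1),
\end{equation}
where $\{\cdot\}$ is the fractional part. Write $\Theta^*_{ij}=\rho/2+\rho aX_{ij}$. Then $\Ex X_{ij}=0$ and $\Ex X_{ij}^2=\nu$.

\subsection{Error of polynomial estimators}

\begin{lemma}\label{lem:ld}
If $\rho a^2\le2^{-14}\nu D^{-4}h/\sqrt{nm}$, then $\mathcal R(\widetilde\bTheta,W^*)\ge\nu\rho^2a^2/2$ for every $\widetilde\bTheta\in\mathcal P_D$.
\end{lemma}

\begin{proof}
We use the following bound of \citet[Theorem 2.7]{SW22}. Suppose the $H_{ij}$ are conditionally independent Bernoulli variables with random means $\Theta^*_{ij}\in[\tau_0,\tau_1]\subset(0,1)$. Let $x$ be a function of $\bTheta^*$. Then every polynomial $f$ of degree at most $D$ satisfies
\[
\Ex(f(\bH)-x)^2\ge\Ex x^2-\sum_{G\subset[n]\times[m],\,|G|\le D}\frac{\kappa_G^2}{(\tau_0(1-\tau_1))^{|G|}},
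\]
where $\kappa_G$ is the joint cumulant of $x$ and the variables $\Theta^*_{ij}$, $(i,j)\in G$.

By symmetry it is enough to treat $x=X_{11}$. Here $\tau_0(1-\tau_1)\ge\rho/16$ and $\kappa_\varnothing=0$. Let $G^+$ be the bipartite multigraph obtained by adding a copy of the edge $(1,1)$ to $G$. Then $\kappa_G=(\rho a)^{|G|}\kappa(G^+)$, where $\kappa(G^+)$ is the joint cumulant of the $X_{ij}$ over the edges of $G^+$.

By independence, $\kappa(G^+)=0$ if $G^+$ is disconnected. The cumulant also vanishes if some vertex has odd degree, because changing the sign of one row or one column of $(X_{ij})$ preserves its law. Suppose then that $G^+$ is connected with even degrees. Let it have $E=|G|+1$ edges, $p_1$ row vertices and $p_2$ column vertices. Then $p_1,p_2\le E/2$.

We claim that every multiset $B$ of edges, with $v_B$ vertices and $c_B$ connected components, satisfies
\begin{equation}\label{eq:moment}
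\Big|\Ex\prod_{(i,j)\in B}X_{ij}\Big|\le h^{|B|/2-v_B+c_B}.
\end{equation}
This is a special case of a bound of \citet{MS12}, and here is a direct argument. We may assume that $B$ is connected with even degrees. The factors $\varphi$ are bounded by one and independent of the labels $\lfloor hU_i\rfloor,\lfloor hV_j\rfloor$. So the left side is at most $h^{-v_B}$ times the modulus of the sum, over all labelings of the vertices, of the product of the entries of $\bA$ along the edges.

Follow an Euler circuit of $B$. For any two successive visits to the same vertex, insert at both positions the same diagonal matrix of independent random signs, using new signs for each such pair. Averaging over the signs forces equal labels at all visits to a vertex. The sum therefore equals
\[
\Ex\,\mathrm{tr}(\mathbf D_1\bA\mathbf D_2\bA^\top\cdots\mathbf D_{|B|}\bA^\top)
\]
for diagonal sign matrices $\mathbf D_1,\dots,\mathbf D_{|B|}$. Its modulus is at most $h\cdot h^{|B|/2}$, which proves \eqref{eq:moment}.

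For any partition of the edges of $G^+$, the spanning forests of the parts $B$ together connect $G^+$. Hence $\sum_B(v_B-c_B)\ge p_1+p_2-1$. The absolute values of the coefficients in the moment--cumulant formula sum to at most $E^E$. We obtain
\[
|\kappa(G^+)|\le E^Eh^{E/2-p_1-p_2+1}.
\]
For given $(E,p_1,p_2)$ there are at most $n^{p_1-1}m^{p_2-1}E^{2E-2}$ sets $G$. Since $n\ge m\ge h^2$ and $p_1,p_2\le E/2$,
\[
n^{p_1-1}m^{p_2-1}h^{E-2p_1-2p_2+2}=\Big(\frac n{h^2}\Big)^{p_1-1}\Big(\frac m{h^2}\Big)^{p_2-1}h^{E-2}\le\Big(\frac{\sqrt{nm}}h\Big)^{E-2}\le\Big(\frac{\sqrt{nm}}h\Big)^{E-1}.
\]
There are at most $E^2$ pairs $(p_1,p_2)$, and $E^{4E}\le(2^8D^4)^{E-1}$ for $2\le E\le D+1$. The sum over $G$ is therefore at most
\[
\sum_{E=2}^{D+1}E^{4E}\Big(\frac{16\rho a^2\sqrt{nm}}h\Big)^{E-1}\le\sum_{j\ge1}(\nu/4)^j\le\nu/2 .
\]
Thus $\Ex(f(\bH)-X_{11})^2\ge\nu/2$, and the lemma follows by rescaling.
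\end{proof}

\subsection{Error of arbitrary estimators}

\begin{lemma}\label{lem:it}
If $h=1$ and $a^2\le1/(128\rho m)$, then every estimator has risk at least $\nu\rho^2a^2/2$ at the graphon \eqref{eq:hard}.
\end{lemma}

\begin{proof}
Fix a row $i$. Reveal the unordered pair $\{U_i,1-U_i\}$ and all the other latent variables. Only the sign of the row $X_{i,\bullet}$ remains unknown, and it is uniform. The Kullback--Leibler divergence between the two possible laws of $\bH$ is at most $m(2\rho a)^2/(\rho/16)\le1/2$. By Pinsker's inequality their total variation distance is at most $1/2$. Since $\frac12(y-x)^2+\frac12(y+x)^2\ge x^2$ for all $y$, any estimator of $X_{ij}$ has conditional mean squared error at least $X_{ij}^2/2$. Taking expectations completes the proof.
\end{proof}

\subsection{Choice of the parameters}

For the block class, let $\varphi$ equal $1$ on $[0,1/2)$ and $-1$ on $[1/2,1]$. Then \eqref{eq:hard} belongs to $\mathbb B_k(\rho)$ whenever $2h\le k$.

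For the H\"older class, fix a smooth $\varphi$ with compact support in $(0,1)$. The derivatives of order $j\ge1$ of $W^*/\rho$ are $O(ah^j)$. Hence \eqref{eq:hard} belongs to $\mathbb H_{\alpha,\mathcal L}(\rho)$ whenever $a\le ch^{-\alpha}$.

Since $\rho m\ge1$, the third claim follows from Lemma~\ref{lem:it} with $a^2=c/(\rho m)$.

For the first claim, let $h$ be the largest power of two not exceeding $k/2$. Take the largest $a\le1/4$ allowed by Lemma~\ref{lem:ld}, and combine the resulting bound with the third claim.

For the second claim, let $S=\rho\sqrt{nm}$. If $1/(\rho m)\ge\psi/2$, the third claim suffices. Otherwise \eqref{eq:range} gives $S^{-2\alpha/(2\alpha+1)}\ge\psi/2\ge m^{-\alpha}/2$, so that $S^{1/(2\alpha+1)}\le C\sqrt m$. Let $h$ be the largest power of two not exceeding $S^{1/(2\alpha+1)}\wedge\sqrt m$, and put $a^2=cD^{-4}h/S$. Since $h/S\le h^{-2\alpha}$, for small $c$ the graphon belongs to the class and Lemma~\ref{lem:ld} applies. It gives a risk of at least
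\[
cD^{-4}\rho^2S^{-2\alpha/(2\alpha+1)}\ge cD^{-4}\rho^2\psi/2 ,
\]
which completes the proof of the theorem. \qed

\section{Auxiliary results}

\begin{lemma}\label{lem:bern}
Let $\bY_i$ be at most $m^2$ independent centered random matrices, of dimensions at most $m^2$. Suppose that $\|\bY_i\|\le B$ w.h.p., and that the variance parameter $\|\sum_i\Ex\bY_i\bY_i^\top\|\vee\|\sum_i\Ex\bY_i^\top\bY_i\|$ is at most $v$. Then $\|\sum_i\bY_i\|\le C(\sqrt{vt}+Bt)$ w.h.p.
\end{lemma}

\begin{proof}
When $\|\bY_i\|\le B$ almost surely, \citet[Theorem 1.6]{Tro12} bounds $\prob(\|\sum_i\bY_i\|\ge x)$ by $2m^2\exp\{-x^2/(2v+2Bx/3)\}$. In general, apply this bound to the centered versions of $\bY_i'=\bY_i\mathbf 1\{\|\bY_i\|\le B\}$. W.h.p.\ $\bY'_i=\bY_i$ for all $i$. Moreover, the Cauchy--Schwarz inequality gives $\|\sum_i\Ex\bY_i'\|^2\le v\sum_i\prob(\|\bY_i\|>B)\le v$.
\end{proof}

\begin{lemma}\label{lem:sample}
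Let $f:[0,1]\to\RR^p$ be uniformly within $\epsilon>0$ of a function that is a polynomial of degree at most $\ell$ on each interval of a $k$-regular partition. Put $\bS=\int_0^1ff^\top+(\epsilon^2/k)\bI$. Then $f(u)f(u)^\top\preceq Ck\bS$ for all $u$. If $Z_1,\dots,Z_M$ are independent and uniform on $[0,1]$, then with probability at least $1-2pe^{-cM/k}$,
\[
\tfrac12\bS\preceq\frac1M\sum_{i=1}^Mf(Z_i)f(Z_i)^\top+\frac{\epsilon^2}k\bI\preceq2\bS .
\]
\end{lemma}

\begin{proof}
A polynomial $\pi$ of degree at most $\ell$ satisfies $\sup_I\pi^2\le C|I|^{-1}\int_I\pi^2$ on every interval $I$. For a unit vector $x$, apply this to the approximation of $\langle x,f\rangle$ on the interval that contains $u$. We get $\langle x,f(u)\rangle^2\le Ck\int_0^1\langle x,f\rangle^2+C\epsilon^2$, which is the first claim.

The matrices $\bS^{-1/2}(f(Z_i)f(Z_i)^\top+\epsilon^2\bI/k)\bS^{-1/2}$ are therefore positive semidefinite, with mean $\bI$ and norm at most $B=Ck$. By the matrix Chernoff inequality \citep[Theorem 1.1]{Tro12}, their average has its spectrum in $[1/2,2]$ with probability at least $1-2pe^{-M/(8B)}$.
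\end{proof}

\begin{lemma}\label{lem:schur}
Let $\bA$ have rows $a_i$, and let $z_i$ be vectors. The matrix with rows $a_i\otimes z_i$ has operator norm at most $\|\bA\|\max_i\|z_i\|$.
\end{lemma}

\begin{proof}
Its Gram matrix is the entrywise product of $\bA\bA^\top\preceq\|\bA\|^2\bI$ with the Gram matrix of the $z_i$. By Schur's product theorem, it is at most $\|\bA\|^2\,\mathrm{diag}(\|z_i\|^2)$ in the Loewner order.
\end{proof}

\end{document}
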